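\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,hyperref}
\usepackage[letterpaper, portrait, margin=25.5mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Regularity and order continuity on the closure of a sublattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bilokopytov's theorem that the order adherence of a regular sublattice of an Archimedean vector lattice is the largest regular sublattice in which it is order dense. The proof involves neither operators nor completions. We deduce his theorems on closures and on order continuity of operators for sturdy convergences. We also prove, without transfinite induction, his theorem that $\sigma$-order continuity of a homomorphism passes from a sublattice to its uniform closure in the presence of the $\sigma$-property. The last result is extended to all positive operators.\\

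\emph{Keywords:} Vector lattices, Regular sublattices, Order continuity, Uniform closure;

MSC2020 46A19, 46A40, 47B60.
\end{abstract}

\section{Introduction}

This note concerns the properties which pass from a sublattice to its closure. The main result of \cite{bil} in this direction is that the order adherence of a regular sublattice $E$ is the largest regular sublattice in which $E$ is order dense \cite[Theorem 9.1]{bil}, together with its consequences for a class of locally solid convergences \cite[Corollaries 9.5 and 9.6]{bil}. It has a sequential companion \cite[Theorem 10.3]{bil}, in which the sublattice need not be regular. We prove all these statements, under their original hypotheses, directly from the definitions.\medskip

Section \ref{reg} contains the proof of the main result (Theorem \ref{main}). The closest earlier work is that of Gao and Leung \cite[Theorem 2.13]{gl}, who showed that the order and uo adherences of a regular sublattice are equal and order closed, and that their positive elements are suprema of subsets of the sublattice. They pass to order completions by means of \cite[Theorem 2.10]{gtx}, which rests on an extension theorem for order continuous operators. An analogue for infinitely distributive lattices, under additional hypotheses, is obtained in \cite{ac}, also by means of completions. In \cite{bil} regularity of the adherence is derived by applying a theorem on operators between convergence vector lattices \cite[Proposition 8.2]{bil} to the inclusion map. That theorem depends on \cite[Proposition 8.1]{bil}, and the two depend on \cite[Proposition 3.1 and Corollary 3.2]{bil0}. We need none of these results: we compute one infimum and one supremum within $E$, and regularity carries them over to the ambient lattice. The same supremum yields the theorem on operators in Section \ref{ops} (Theorem \ref{oper}).\medskip

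Section \ref{uni} deals with the sequential result (Theorem \ref{sig}). The original proof treats the $\sigma$-property of the domain and of the co-domain separately, and uses induction over the countable ordinals along with two external results on iterated uniform adherences. We retain its plan of replacing a decreasing sequence by a countable subset of the sublattice. However, we express the existence of such a replacement as a property of a single vector, and this property is preserved by uniform limits. Both cases then follow at once. A small change in the argument covers all positive operators (Proposition \ref{pos}).\bigskip

\textbf{Terminology. }Sublattices are assumed to be linear subspaces, and suprema and infima are taken over nonempty sets. An inequality involving a set, such as $f\le G$, is meant to hold for all its elements. For net convergence structures we refer to \cite{dow}. The \emph{adherence} $\overline{A}^{1}$ consists of the limits of nets in $A$. A set is \emph{closed} if it equals its adherence, and the \emph{closure} $\overline{A}$ is the least closed set containing $A$. If $\overline{A}$ is the whole space, $A$ is \emph{topologically dense}. Pre-images of closed sets under continuous maps are closed.

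A convergence on a vector lattice $F$ is \emph{locally solid additive} if addition and negation are continuous, and $|e_{\alpha}|\le|f_{\alpha}|$ with $f_{\alpha}\to 0_{F}$ implies $e_{\alpha}\to 0_{F}$. The modulus and multiplication by a fixed scalar are then continuous too, and so the adherence of a sublattice $E$ is a sublattice. The same is true for $\overline{E}$. Indeed, a continuous map which sends $E$ into $\overline{E}$ also sends $\overline{E}$ into $\overline{E}$; apply this to $f\mapsto|f|$, to $f\mapsto\lambda f$, and to $f\mapsto f+g$, first for $g\in E$ and then for $g\in\overline{E}$. If the convergence is \emph{Hausdorff} (limits are unique), then $F_{+}$ is closed, because $0_{F}\le f_{\alpha}\to f$ gives $f_{\alpha}=|f_{\alpha}|\to|f|$.

\section{The adherence of a regular sublattice}\label{reg}

In this section $E$ is a sublattice of an Archimedean vector lattice $F$, and for $f\in F_{+}$ we write
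$$D_{f}=E\cap\left[0_{F},f\right].$$
Recall that $E$ is \emph{regular} if $\bigwedge_{E}G=0_{F}$ implies $\bigwedge_{F}G=0_{F}$, for $G\subset E$. By translation and change of sign, all suprema and infima in $E$ are then valid in $F$. We say that $E$ is \emph{order dense} in a sublattice $L\supset E$ if $D_{f}\ne\{0_{F}\}$, whenever $0_{F}<f\in L$.

A net $(f_{\alpha})$ converges to $f$ \emph{in order} if there is $G\subset F$ with $\bigwedge G=0_{F}$, each element of which dominates a tail of $(|f_{\alpha}-f|)$. It \emph{uo-converges} to $f$ if $(|f_{\alpha}-f|\wedge h)$ is order null, for every $h\in F_{+}$. Both convergences are Hausdorff and locally solid additive, and the former implies the latter. An upward directed set, viewed as a net, converges in order to its supremum, if there is one.

The Archimedean property will be used in the following form:
\begin{equation}\label{arch}
\mbox{if } 0_{F}\in B\le f \mbox{ and } B+d\subset B, \mbox{ where } d\in F_{+}, \mbox{ then } d=0_{F}.
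\end{equation}
Indeed, $nd\in B$, and so $nd\le f$, for every $n\in\N$.

\begin{theorem}[Gao--Leung, Bilokopytov]\label{main}
Let $E$ be regular, and let $H$ be its uo adherence. Then:
\begin{itemize}
\item[(i)] $h=\bigvee_{F}D_{h}$, for every $h\in H_{+}$.
\item[(ii)] Every sublattice $L$ with $E\subset L\subset H$ is regular, and $E$ is order dense in $L$.
\item[(iii)] $H$ is uo-closed (hence order closed), and is equal to the order adherence of $E$.
\item[(iv)] $H$ contains every regular sublattice $L$ in which $E$ is order dense.
\end{itemize}
Thus, the order adherence of $E$ is the largest regular sublattice in which $E$ is order dense.
\end{theorem}
\begin{proof}
(i): Let $u\in F$ be an upper bound of $D_{h}$. Take a net $(e_{\alpha})$ in $E$ which uo-converges to $h$; passing to the moduli we may assume that it lies in $E_{+}$. Suppose that $|h-e_{\alpha}|\wedge h\le g$, for all $\alpha\ge\alpha_{0}$, and let
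$$A=\left\{e_{\alpha}:~\alpha\ge\alpha_{0}\right\},\qquad B=\left\{b\in E_{+}:~b\le A\right\}.$$
Since $h-e_{\alpha}\le|h-e_{\alpha}|\wedge h$, we have $h-g\le A$. Since $F_{+}$ is uo-closed, we have $B\subset D_{h}\le u$. Hence, $h-g-u\le A-B$. If $d\in E_{+}$ and $d\le A-B$, then $B+d\subset B$, and so $d=0_{F}$, by \eqref{arch}. Therefore, $\bigwedge(A-B)=0_{F}$ in $E$, and so in $F$. It follows that $h-u\le g$. As the elements $g$ in question have infimum $0_{F}$, we get $h\le u$.\medskip

(ii): Order density is clear from (i). Let $G\subset L$ satisfy $\bigwedge_{L}G=0_{F}$, and let $y\in F$ be a lower bound of $G$. Fix $h\in G$ and $e\in D_{h}$, and let
\begin{equation}\label{set}
D=\bigcup_{g\in G}D_{(e-g)^{+}}\subset D_{e}.
\end{equation}
If $x\in E$ and $x\ge D$, then (i) gives $x\ge e-g$, for all $g\in G$; so $e-x\le G$, from where $e\le x$. Therefore, $\bigvee D=e$ in $E$, and so in $F$. But $(e-g)^{+}\le(h-y)^{+}=h-y$, for all $g\in G$, and so $e\le h-y$. Taking the supremum over $e\in D_{h}$ we get $h\le h-y$, that is, $y\le 0_{F}$.\medskip

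(iii): Let $f\ge 0_{F}$ belong to the sublattice $\overline{H}^{1}_{uo}$. Since $H$ is regular, (i) applies to $H$ as well as to $E$. Hence, $f$ is the supremum of a subset of $H_{+}$, and therefore of a subset of $E_{+}$. So $f$ is the order limit of the directed set $D_{f}$. This shows that $\overline{H}^{1}_{uo}\subset\overline{E}^{1}_{o}\subset H$, and so the three sets coincide.\medskip

(iv): Let $f\in L_{+}$ and $D_{f}\le x\in L$. If $d\in D_{(f-x)^{+}}$, then $D_{f}+d\le f\wedge x+(f-x)^{+}=f$; hence $D_{f}+d\subset D_{f}$, and $d=0_{F}$, by \eqref{arch}. Order density now gives $f\le x$. Thus, $f=\bigvee D_{f}$ in $L$, and so in $F$, from where $f\in H$.
\end{proof}

\begin{remark}
The equality $\bigwedge_{E}(A-B)=0_{F}$ is a form of a classical property of Archimedean vector lattices (cf. \cite[Theorem 22.5]{lz}), and (iv) is the textbook argument on order dense sublattices (cf. \cite[Theorem 1.34]{ab}). The estimate $h-g\le A$ and the idea of applying the result to the adherence a second time appear in \cite{bil}. There the estimate is used to obtain order density, which identifies the supremum of $D_{h}$ only within $H$. Having this supremum in $F$ from the start makes (ii) a direct computation.
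\qed\end{remark}

Following \cite{bil}, a locally solid additive convergence $\eta$ on $F$ is called \emph{sturdy} if the $\eta$-adherence of each regular sublattice lies in the order closure of that sublattice.

\begin{corollary}[Bilokopytov]\label{stur}
If $\eta$ is sturdy and $E$ is regular, then $\overline{E}_{\eta}$ is a regular sublattice, and $f=\bigvee_{F}D_{f}$, for every positive $f\in\overline{E}_{\eta}$. In particular, $E$ is order dense in $\overline{E}_{\eta}$.
\end{corollary}
\begin{proof}
The sublattice $H$ from Theorem \ref{main} is regular and order closed, hence $\eta$-closed. So $E\subset\overline{E}_{\eta}\subset H$, and parts (i) and (ii) apply.
\end{proof}

\section{Order continuity on a dense sublattice}\label{ops}

In this section $F$ is an Archimedean vector lattice with a sturdy convergence, and $Y$ is a vector lattice with a Hausdorff locally solid additive convergence. Recall that a positive operator $T$ is \emph{order continuous} iff $\bigwedge TG=0_{Y}$, for every downward directed set $G$ whose infimum is zero. For the restriction of $T$ to a sublattice, the infimum of $G$ is understood within that sublattice.

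\begin{theorem}[Bilokopytov]\label{oper}
Let $E\subset F$ be a topologically dense regular sublattice, and let $T:F\to Y$ be a continuous operator. If $T|_{E}$ is positive and order continuous, then so is $T$.
\end{theorem}
\begin{proof}
The set $\{f\in F:~T|f|\ge 0_{Y}\}$ is closed and contains $E$, and so $T$ is positive.

Let $G\subset F$ be directed downward with $\bigwedge G=0_{F}$, and let $y\le TG$. Fix $h\in G$; passing to $G\cap[0_{F},h]$ we may assume that $G\le h$. For $e\in E_{+}$ the set $D$ given by \eqref{set} is directed upward. By Corollary \ref{stur} its supremum in $F$, and hence in $E$, is $\bigvee_{g\in G}(e-g)^{+}=e$. Therefore, $\bigwedge T(e-D)=0_{Y}$. If $g\in G$ and $d\in D_{(e-g)^{+}}$, then
$$g=(g-e)^{+}+e-(e-g)^{+}\le(h-e)^{+}+(e-d).$$
Applying $T$ and taking the infimum over $d\in D$ we get $y\le T(h-e)^{+}$. Hence, the closed set $\{f\in F:~y\le T(h-|f|)^{+}\}$ contains $E$. It then contains $h$, and so $y\le 0_{Y}$.
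\end{proof}

\section{$\sigma$-order continuity on the uniform closure}\label{uni}

In this section $F$ and $Y$ are Archimedean vector lattices, and $E$ is an arbitrary sublattice of $F$. Adherences and closures refer to the (relative) \emph{uniform convergence} on $F$. Thus, $f\in\overline{A}^{1}$ iff there are $v\in F_{+}$ and $(f_{n})_{n\in\N}\subset A$ such that $|f-f_{n}|\le\frac{1}{n}v$, for every $n$. A vector lattice has the \emph{$\sigma$-property} if each of its countable subsets lies in a principal ideal. A positive operator is \emph{$\sigma$-order continuous} if $f_{n}\downarrow 0_{F}$ in its domain implies $Tf_{n}\downarrow 0_{Y}$.

\begin{theorem}[Bilokopytov]\label{sig}
Let $F$ or $Y$ have the $\sigma$-property, and let $T:F\to Y$ be a lattice homomorphism such that $T|_{E}$ is $\sigma$-order continuous. Then $T|_{L}$ is $\sigma$-order continuous, for every sublattice $L$ with $E\subset L\subset\overline{E}$; in particular, for $L=\overline{E}^{1}$ and $L=\overline{E}$.
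\end{theorem}
\begin{proof}
Let $P=Y_{+}$ if $Y$ has the $\sigma$-property, and $P=TF_{+}$ otherwise. In either case $P$ is a cone which contains $TF_{+}$, and any countably many elements of $P$ are dominated by multiples of a single element of $P$. We will say that $u\in P$ \emph{controls} $f\in F$ if for every $\varepsilon>0$ there is a nonempty countable $C\subset E_{+}$ such that
\begin{itemize}
\item[(a)] every lower bound of $C$ in $F$ is below $f^{+}$;
\item[(b)] $TC\ge Tf-\varepsilon u$.
\end{itemize}
Let $K$ be the set of vectors controlled by some element of $P$. Taking $C=\{f^{+}\}$ shows that $E\subset K$. If $u$ controls $f$, then so does any element of $P$ whose positive multiple dominates $u$. Hence, countably many elements of $K$ are always controlled by a common $u$.\medskip

Let us show that $K$ is closed. Assume that $|f-f_{n}|\le\frac{1}{n}v$, where $f_{n}\in K$. Choose $u\in P$ which controls every $f_{n}$ and satisfies $Tv\le u$. Given $\varepsilon>0$, take the corresponding sets $C_{n}$ for $f_{n}$, and let $C=\bigcup_{n\ge 1/\varepsilon}C_{n}$. A lower bound of $C$ is below $f_{n}^{+}\le f^{+}+\frac{1}{n}v$, for all $n\ge 1/\varepsilon$, and so it is below $f^{+}$. For these $n$ we also have $TC_{n}\ge Tf_{n}-\varepsilon u\ge Tf-2\varepsilon u$. Hence, $u$ controls $f$. Thus, $K$ is closed, and so $L\subset\overline{E}\subset K$.\medskip

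Now let $f_{n}\downarrow 0_{F}$ in $L$, and let $y\le Tf_{n}$, for every $n$. Choose $u$ which controls every $f_{n}$. Given $\varepsilon>0$, take the corresponding sets $C_{n}$, and enumerate $C=\bigcup_{n\in\N}C_{n}$ as $\{c_{k}\}_{k\in\N}$. By (a), a lower bound of $C$ in $E$ is a lower bound of $(f_{n})_{n\in\N}$ in $L$, and so $c_{1}\wedge\dots\wedge c_{k}\downarrow 0_{F}$ in $E$. By (b),
$$y-\varepsilon u\le Tc_{1}\wedge\dots\wedge Tc_{k}=T(c_{1}\wedge\dots\wedge c_{k})\downarrow 0_{Y}.$$
Hence, $y\le\varepsilon u$, for every $\varepsilon>0$, and so $y\le 0_{Y}$.
\end{proof}

That $T$ preserves the lattice operations was used only in the last display. The familiar device of summable errors, as in the construction of the Daniell integral, removes this assumption.

\begin{proposition}\label{pos}
Theorem \ref{sig} holds for every positive operator $T:F\to Y$ whose restriction to $E$ is $\sigma$-order continuous.
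\end{proposition}
\begin{proof}
Let $C^{\wedge}$ denote the set of finite infima of elements of $C$. In the definition of control replace (b) with
\begin{itemize}
\item[(b$'$)] $T(f-c)^{+}\le\varepsilon u$, for every $c\in C^{\wedge}$.
\end{itemize}
As before, $E\subset K$, and countably many elements of $K$ are controlled by a common $u$. Suppose that $u$ controls every term of a sequence $(f_{n})_{n\in\N}$. Given $\varepsilon>0$, choose $C_{n}$ for $f_{n}$ and $2^{-n}\varepsilon$, and let $C=\bigcup_{n\in\N}C_{n}$. Each $c\in C^{\wedge}$ has the form $\bigwedge_{n\in I}b_{n}$, where $I\subset\N$ is finite and $b_{n}\in C_{n}^{\wedge}$. Therefore, for every $f\in F$,
\begin{equation}\label{sum}
T(f-c)^{+}\le\sum_{n\in I}T(f-b_{n})^{+}\le\sum_{n\in I}T(f-f_{n})^{+}+\varepsilon u.
\end{equation}

To see that $K$ is closed, take $f$, $f_{n}$, $v$ and $u$ as in the second paragraph of the preceding proof. Given $\varepsilon>0$, pass to a subsequence with $|f-f_{n}|\le 2^{-n}\varepsilon v$, and form $C$ as above. Then $C$ satisfies (a) for $f$, and the right hand side of \eqref{sum} is at most $2\varepsilon u$. So $u$ controls $f$.

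Finally, let $f_{n}\downarrow 0_{F}$ in $L$ and $y\le Tf_{n}$, for every $n$, and take $u$ and $C$ as above. Applying \eqref{sum} to $f=f_{\max I}$ gives $y\le Tc+T(f-c)^{+}\le Tc+\varepsilon u$, for every $c\in C^{\wedge}$. By (a), $C^{\wedge}$ again contains a sequence which decreases to $0_{F}$ in $E$. Hence, $y\le\varepsilon u$, for every $\varepsilon>0$, and so $y\le 0_{Y}$.
\end{proof}

\end{document}
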